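\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\pet}{\pi_1^{\mathrm{et}}}
\newcommand{\Span}[1]{\left<#1\right>}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Fundamental groups and Fourier--Mukai partners\\ of elliptic surfaces}
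\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a derived Torelli theorem for elliptic surfaces without complex multiplication, in which an arithmetic fundamental group replaces the Mukai lattice. It is unconditional when the Jacobian surface is isotrivial, rational or K3, and in general it is equivalent to the Tate conjecture for that surface. We also show that derived equivalent surfaces always have the same profinite homotopy type, although their topological fundamental groups can differ.
\end{abstract}

\section{Introduction}

\subsection{Motivations and results}

For a smooth complex projective variety $X$, write $D(X)$ for its bounded derived category, and $\FM(X)$ for the set of smooth projective varieties $Y$ with $D(Y)\cong D(X)$, taken up to isomorphism. Such $Y$ are the \emph{Fourier--Mukai partners} of $X$.

Three classes of surfaces can have a partner other than themselves: K3 surfaces, abelian surfaces, and elliptic surfaces of non-zero Kodaira dimension (\cite{BM01,Ka02}). In the first two classes, derived equivalence is detected by an invariant attached to each surface separately, its Mukai lattice (\cite{Or97,BM01}). In the third class, Bridgeland and Maciocia construct all partners as relative moduli spaces, and Uehara \cite{Ue17} lists them when the surface is ruled. The aim of this paper is to find an invariant which detects derived equivalence in the third class.

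An elliptic surface $S\to C$ has a model $S_k\to C_k$ over a finitely generated subfield $k$ of $\C$. Let $S_{k,\eta}$ be the generic fiber of the model. The \'etale fundamental groups $\pet(S_k)$ and $\pet(S_{k,\eta})$ both map onto the absolute Galois group $G_k$. If $\kappa(S)\ne0$, define $\Ar(S)$ to be the set of isomorphism classes of elliptic surfaces $T$ with $\kappa(T)\ne 0$ such that, for some $k$ and some models,
$$
\pet(S_{k,\eta})\cong\pet(T_{k,\eta})\quad\text{over }G_k.
$$

\begin{thm}\label{thm:main}
Let $S$ be an elliptic surface with $\kappa(S)\neq0$, and let $J$ be its Jacobian surface. Then $\FM(S)\subset\Ar(S)$. If $S$ has no complex multiplication, the following also hold.
\begin{enumerate}
\item If $J$ satisfies the Tate conjecture for divisors, then
$$\FM(S)=\Ar(S).$$
In particular, this equality holds if $J$ is isotrivial, rational or K3.
\item If $J$ does not satisfy the Tate conjecture, then $\Ar(S)$ is infinite, and so differs from $\FM(S)$.
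\item Suppose that $S$ and $T$ are elliptic surfaces of Kodaira dimension $1$ and Euler number $0$. Then $D(S)\cong D(T)$ if and only if, for some $k$ and some models, $\pet(S_k)\cong\pet(T_k)$ over $G_k$.
\end{enumerate}
\end{thm}

We prove no new case of the Tate conjecture. Thus the equality in (i) is conditional for a general elliptic surface, and (ii) says that the condition cannot be weakened. Part (iii) is unconditional. The assumption on complex multiplication excludes only isotrivial surfaces whose fiber is a CM curve, and it is needed (\S\ref{subsec:CM}).

The isomorphisms in Theorem \ref{thm:main} are given by units of $\hat\Z$, and they need not come from isomorphisms of discrete groups. This has the following consequence for the topology of Fourier--Mukai partners.

\begin{thm}\label{thm:top}
\begin{enumerate}
\item Derived equivalent smooth projective surfaces have the same profinite homotopy type. They are diffeomorphic, except possibly when they are elliptic surfaces of Kodaira dimension $1$ and Euler number $0$.
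\item For every prime $p\ge7$ with $p\equiv3\pmod4$, there is a surface with exactly $(p-1)/2$ Fourier--Mukai partners, whose topological fundamental groups are pairwise non-isomorphic.
\end{enumerate}
\end{thm}

In any dimension, derived equivalent varieties of general type are birational (\cite{Ka02}), so they have the same fundamental group. We determine how much of this survives when the Kodaira dimension drops.

\begin{thm}\label{thm:higher}
Let $X$ and $Y$ be derived equivalent smooth projective varieties of dimension $n$.
\begin{enumerate}
\item If $K_X$ or $-K_X$ has Iitaka dimension $n-1$, then $\pet(X)\cong\pet(Y)$.
\item For each $n\ge2$, there is such a pair with $\kappa(X)=n-1$ and $\pi_1(X)\not\cong\pi_1(Y)$.
\item For each $n\ge3$, there is such a pair with $\kappa(X)=n-2$ and $\pet(X)\not\cong\pet(Y)$.
\end{enumerate}
\end{thm}

Partners with different fundamental groups were found by Bak \cite{Ba09}, Schnell \cite{Sc11} and Hosono--Takagi \cite{HT13}. Their examples are Calabi--Yau threefolds, and we know of no earlier example among surfaces. On the positive side, Lombardi \cite{Lo18} shows that having a given hyperbolic surface group as a quotient of $\pi_1$ is a derived invariant. Derived equivalence of genus one curves is described by Antieau, Krashen and Ward \cite{AKW17} in terms of Weil--Ch\^atelet classes; see also \cite[Theorem 4.4]{TS26} for a motivic description.

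Our proof combines these descriptions with theorems of Faltings and Mochizuki. The link between the fundamental group of a torsor and divisibility in the Weil--Ch\^atelet group is familiar from work on the section conjecture (\cite{HS09}). A relation between finiteness and the Tate conjecture, similar to Theorem \ref{thm:main} (ii), appears in \cite{LMS14}. The surfaces in Theorem \ref{thm:top} (ii) come from the quotient construction of \cite{Ue17}, with a Fermat curve in place of $\PP^1$. The underlying group theory, namely that rescaling Seifert invariants can change a group while preserving its profinite completion, is due to Hempel \cite{He14}, and was developed by Wilkes \cite{Wi17} and Piwek \cite{Pi23}.

\subsection{Notation and conventions}

Varieties are complex unless a base field is named. Elliptic surfaces are smooth, projective and relatively minimal, and need not have a section. When $\kappa(S)\ne0$, the class $K_S$ is numerically a non-zero multiple of a fiber, so the fibration is determined by $S$. We write $e(S)$ for the Euler number and $\lambda_S$ for the smallest degree of a multisection. We say that $S$ has \emph{no complex multiplication} if the Jacobian of its geometric generic fiber has endomorphism ring $\Z$.

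The letter $k$ always denotes a subfield of $\C$ which is finitely generated over $\Q$, and $\bar k$ is its algebraic closure in $\C$. A \emph{function field over $k$} is the function field of a geometrically integral $k$-variety of positive dimension. The absolute Galois group of a field $K$ is $G_K$. Homomorphisms and cocycles of profinite groups are continuous. The symbol $\pi_1$ without a superscript denotes the topological fundamental group, and base points are omitted.

\section{Preliminaries}

\subsection{Genus one curves and Fourier--Mukai partners}\label{subsec:genusone}

Let $E$ be an elliptic curve over a field $K$ of characteristic $0$. A cocycle $\rho\colon G_K\to E[m]$ defines a twisted action
$$x\mapsto gx+\rho(g)$$
of $G_K$ on $E_{\bar K}$, and hence a genus one curve $X_\rho$ over $K$ with Jacobian $E$. By the Kummer sequence, every class of order $m$ in $H^1(K,E)$ arises in this way. We have $\Pic^b(X_\rho)\cong X_{b\rho}$ (\cite[\S2.2]{AKW17}).

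\begin{thm}[Theorem 1.1 in \cite{AKW17}]\label{thm:AKW}
Two genus one curves $X,Y$ over $K$ have $K$-linearly equivalent derived categories if and only if $Y\cong\Pic^b(X)$ for some $b$ prime to the order of the class of $X$.
\end{thm}

We use the following standard facts on an elliptic surface $S\to C$ over an algebraically closed field of characteristic $0$ (see \cite[Chapter V]{CD89}). Let $L$ be the function field of $C$, let $J$ be the Jacobian surface, and let $E$ be its generic fiber.
\begin{itemize}
\item The surface $S$ is determined by the class $\xi\in H^1(L,E)$ of its generic fiber. The order of $\xi$ is $\lambda_S$, and $e(S)=e(J)$.
\item The multiplicity of the fiber over $x\in C$ is the order of the restriction of $\xi$ to the completion of $L$ at $x$.
\item Under the identification $H^1(L,E)=\Br(E)$, the everywhere locally trivial classes form the subgroup $\Br(J)$.
\end{itemize}
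We write $J_S(b)$ for the elliptic surface with class $b\xi$.

\begin{thm}[\cite{Br98,BM01,Ka02}]\label{thm:BM}
Non-isomorphic derived equivalent surfaces are both K3, both abelian, or both elliptic of non-zero Kodaira dimension. In the last case, $\FM(S)$ consists of the surfaces $J_S(b)$ with $(b,\lambda_S)=1$.
\end{thm}

When $e(S)=0$, these surfaces have a simple description. For ruled surfaces it is given in \cite[\S3]{Ue17}.

\begin{lem}\label{lem:quotient}
Let $S\to C$ be an elliptic surface with $e(S)=0$, and put $m=\lambda_S$. Then $S\cong(F\times D)/G$, where $F$ is an elliptic curve, $D\to C$ is a Galois cover with group $G$, and $G$ acts freely on the product by
$$g(x,y)=(\epsilon(g)x+r(g),gy).$$
Here $\epsilon(g)$ is a group automorphism of $F$, and $r(g)\in F[m]$. For $(b,m)=1$, the surface $J_S(b)$ is obtained by replacing $r$ with $br$.
\end{lem}

\begin{proof}
Since $e(J)=0$, the fibration $J\to C$ is smooth. It is therefore the twist of a constant curve $F$ by an unramified character $\epsilon$. Represent $\xi$ by a cocycle $\rho$ with values in $F[m]$. The pair $(\epsilon,\rho)$ is a homomorphism from $G_{\C(C)}$ to the automorphism group of the variety $F$. Let $G$ be its image, and $D\to C$ the corresponding cover.

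An element $g\ne1$ which fixes a point of $D$ satisfies $\epsilon(g)=1$, and hence $r(g)\ne0$. So the action defined by $br$ is free for every $b$ prime to $m$. Its quotient is an elliptic surface with generic fiber $X_{b\rho}$.
\end{proof}

\subsection{Fundamental groups of genus one curves}\label{subsec:groups}

For $E$ and $K$ as above, put $\Lambda=\varprojlim E[n](\bar K)$ and $V=\Lambda\otimes\Q$. Then $V/\Lambda$ is the torsion subgroup of $E(\bar K)$. Suppose that the action on $\Lambda$ and a cocycle $\rho\colon G_K\to E[m]$ both factor through a quotient $\Gamma$ of $G_K$. We define
$$
\Pi_\Gamma(\rho):=\bigl\{(v,g)\in\tfrac1m\Lambda\rtimes\Gamma \bigm| v \bmod\Lambda=\rho(g)\bigr\}.
$$
This is an extension of $\Gamma$ by $\Lambda$. For $\Gamma=G_K$ we denote it by $\Pi(\rho)$, so that
\begin{equation}\label{eq:pullback}
\Pi(\rho)=\Pi_\Gamma(\rho)\times_\Gamma G_K.
\end{equation}
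For each unit $u\in\hat\Z^*$, there is an isomorphism over $\Gamma$
\begin{equation}\label{eq:scale}
\Pi_\Gamma(\rho)\to\Pi_\Gamma(u\rho),\qquad (v,g)\mapsto(uv,g).
\end{equation}

We need two cases, in each of which $\Gamma=\Gal(\Omega/K)$ for a field $\Omega\supset \bar k$.
\begin{itemize}
\item[(A)] $K$ is a function field over $k$, and $\Omega=\bar K$.
\item[(B)] $S_k=(F\times D)/G$ is as in Lemma \ref{lem:quotient}, with $D$ of genus at least $2$, and with $F$, $D$ and each element of $G$ defined over $k$. We take $K=k(C)$, the cocycle $\rho$ given by $r$, and the maximal extension $\Omega$ of $k(D)$ which is unramified over $D$.
\end{itemize}

\begin{lem}\label{lem:pi}
We have $\pet(X_\rho)\cong\Pi(\rho)$ over $G_K$. In case {\rm(B)}, we have $\pet(S_k)\cong\Pi_\Gamma(\rho)$ over $G_k$.
\end{lem}

\begin{proof}
Compose multiplication by $n$ on $E_{\bar K}$ with the projection to $X_\rho$. This is a pro-\'etale Galois cover, whose group consists of the maps $x\mapsto gx+a$ with $na=\rho(g)$. Putting $a=v/n$ identifies the group with $\Pi(\rho)/n\Lambda$. These covers dominate all connected finite \'etale covers of $X_\rho$, and we pass to the limit.

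In case (B), the same argument applies to the products of multiplication by $n$ on $F_{\bar k}$ with the universal pro-\'etale cover of $D_{\bar k}$.
\end{proof}

A \emph{$V$-valued cocycle} will mean a cocycle with values in $\frac1N\Lambda$ for some $N$.

\begin{lem}\label{lem:faltings}
Let $K$ be finitely generated over $\Q$, and let $X_\rho$ and $X_{\rho'}$ be genus one curves over $K$ with Jacobians $E$ and $E'$. Assume $\End_K(E)=\Z$. Then $\Pi(\rho)\cong\Pi(\rho')$ over $G_K$ if and only if there is an identification $E\cong E'$ under which
$$\rho'=u\rho+(z \bmod \Lambda)$$
for some $u\in\hat\Z^*$ and some $V$-valued cocycle $z$.
\end{lem}

\begin{proof}
Given $u$ and $z$, the formula
\begin{equation}\label{eq:iso}
\alpha(v,g)=(uv+z(g),g)
\end{equation}
defines an isomorphism.

Conversely, an isomorphism $\alpha$ over $G_K$ restricts to an equivariant isomorphism $\Lambda\to\Lambda'$. By Faltings' theorem (\cite[Chapter VI]{FW92}),
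$$\Hom_K(E,E')\otimes\Z_\ell\cong\Hom_{G_K}(T_\ell E,T_\ell E')$$
for every prime $\ell$. Hence $\Hom_K(E,E')$ is non-zero, and by our assumption it is generated by one isogeny $\phi$. On $T_\ell E$ we have $\alpha=u_\ell T_\ell\phi$ with $u_\ell\in\Z_\ell$. As this map is invertible, $u_\ell$ is a unit and $\ell\nmid\deg\phi$. Thus $\phi$ is an isomorphism, which we use to identify $E$ with $E'$. Put $u=(u_\ell)$.

Now define $z$ by \eqref{eq:iso}. The value $z(g)$ is independent of $v$, because $\alpha$ is multiplication by $u$ on $\Lambda$. Since $\alpha$ is a continuous homomorphism, $z$ is a $V$-valued cocycle. Reducing \eqref{eq:iso} modulo $\Lambda$ gives the required equality.
\end{proof}

\subsection{Recovering the base}

\begin{thm}[Theorems A and B in \cite{Mo99}]\label{thm:mochizuki}
Let $Z,Z'$ be two hyperbolic curves over $k$, or the spectra of two function fields over $k$. Every isomorphism $\pet(Z)\to\pet(Z')$ over $G_k$ is induced by a $k$-isomorphism $Z\to Z'$, up to conjugation by an element of the geometric fundamental group.
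\end{thm}

The statement for function fields goes back to Pop (see \cite{Po94}).

\begin{lem}\label{lem:base}
Consider two sets of data over $k$, both of type {\rm(A)} or both of type {\rm(B)}. Any isomorphism $\alpha\colon\Pi_\Gamma(\rho)\to\Pi_{\Gamma'}(\rho')$ over $G_k$ maps $\Lambda$ onto $\Lambda'$. The induced map $\bar\alpha\colon\Gamma\to\Gamma'$ is conjugation by a $\bar k$-isomorphism $\theta\colon\Omega\to\Omega'$ with $\theta(K)=K'$.
\end{lem}

\begin{proof}
Put $\Delta=\ker(\Gamma\to G_k)$. We first show that $\Delta$ has no non-trivial closed abelian normal subgroup. In case (A), this holds because $\Delta$ is the absolute Galois group of the Hilbertian field $K\bar k$ (\cite[\S16.11]{FJ08}).

In case (B), each sufficiently small open normal subgroup $N\subset\Delta$ is the fundamental group of a projective curve $D_N$ over $\bar k$ of genus at least $2$. Recall that the finite group $\Aut D_N$ acts faithfully on the torsion free group $N^{\mathrm{ab}}$. If $a$ lies in an abelian normal subgroup of $\Delta$, then $[a,[a,n]]=1$ for all $n\in N$. So $(a-1)^2=0$ on $N^{\mathrm{ab}}$. Since $a$ acts with finite order, it acts trivially, and $a\in N$. This holds for all such $N$, so $a=1$.

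It follows that $\Lambda$ is the largest closed abelian normal subgroup of the kernel of $\Pi_\Gamma(\rho)\to G_k$, and so $\alpha(\Lambda)=\Lambda'$. In case (A), Theorem \ref{thm:mochizuki} completes the proof.

In case (B), choose an open normal subgroup $\Gamma_0\subset\Gamma$ such that $\Gamma_0\subset\pet(D)$ and $\bar\alpha(\Gamma_0)\subset\pet(D')$. These two subgroups are the fundamental groups of hyperbolic curves over the same finite extension of $k$. Theorem \ref{thm:mochizuki} gives a $\bar k$-isomorphism $\theta\colon\Omega\to\Omega'$ with $\bar\alpha(g)=\theta g\theta^{-1}$ for $g\in\Gamma_0$.

For arbitrary $g\in\Gamma$, the $\bar k$-automorphism $c=\bar\alpha(g)^{-1}\theta g\theta^{-1}$ of $\Omega'$ commutes with $\bar\alpha(\Gamma_0)$. For each small open normal subgroup $N\subset\Delta'$, it thus induces an automorphism of $D'_N$ acting trivially on $N^{\mathrm{ab}}$. Hence $c=1$. So $\bar\alpha$ is conjugation by $\theta$ on all of $\Gamma$, and taking fixed fields gives $\theta(K)=K'$.
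\end{proof}

\subsection{The Tate conjecture for divisors}\label{subsec:tate}

A smooth projective variety $J$ with a model over $k$ \emph{satisfies the Tate conjecture} if
$$H^2(J_{\bar k},\Q_\ell(1))^H\subset\NS(J_{\bar k})\otimes\Q_\ell$$
for every prime $\ell$ and every open subgroup $H\subset G_k$. The choice of model is irrelevant. By the Hodge index theorem, the right hand side has a $G_k$-stable complement in $H^2$. The Kummer sequence then shows that the conjecture is equivalent to the vanishing of all $(V_\ell\Br(J_{\bar k}))^H$. In particular, it implies that $\Br(J_{\bar k})^{G_k}$ has no non-zero divisible subgroup.

The conjecture holds for varieties rationally dominated by a product of curves (\cite[\S5]{Ta94}). These include rational surfaces and isotrivial elliptic surfaces. It also holds for K3 surfaces (see \cite{An96}).

\section{Proof of Theorem \ref{thm:main}}

By Lemmas \ref{lem:faltings} and \ref{lem:base}, what remains is to control the cocycle $z$. We do this in two claims, the first of which allows a base of any dimension.

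Let $K$ be a function field over $k$, put $L=K\bar k$, and let $E$ be an elliptic curve over $K$. Let $J$ be a smooth projective $k$-variety with function field $K(E)$. The Hochschild--Serre spectral sequence identifies $H^1(L,E)$ with the group of classes in $\Br(E_L)$ vanishing at the origin. We therefore have $G_k$-equivariant inclusions
$$H^1(L,E)\subset\Br(\bar k(J))\supset\Br(J_{\bar k}).$$
For a $V$-valued cocycle $z$ of $G_K$, let $[z]\in H^1(L,E)$ be the class of the restriction of $z\bmod\Lambda$ to $G_L$.

\begin{cla}\label{cla:vanish}
The class $[z]$ lies in a divisible subgroup of $\Br(J_{\bar k})^{G_k}$. In particular, $[z]=0$ if $J$ satisfies the Tate conjecture.
\end{cla}

\begin{proof}
The classes $[qz]$ with $q\in\Q$ form a divisible group $M$. They are fixed by $G_k$, because they come from $H^1(K,E)$. By purity for the Brauer group (\cite[\S3.7]{CS21}), there is an exact sequence
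$$0\to\Br(J_{\bar k})\to\Br(\bar k(J))\to\bigoplus_W H^1(\bar k(W),\Q/\Z),$$
where $W$ runs over the prime divisors of $J_{\bar k}$. We have to show that the image $M_W$ of $M$ in each summand is zero.

The group $M_W$ is divisible, and it is fixed by an open subgroup of $G_k$. Choose a smooth projective model $\widetilde W$ of $W$, and consider the exact sequence
$$0\to H^1(\widetilde W,\Q/\Z)\to H^1(\bar k(W),\Q/\Z)\to\bigoplus\Q/\Z(-1),$$
where the sum is over the prime divisors of $\widetilde W$. No open subgroup of $G_k$ fixes a non-zero vector of $\Q_\ell(-1)$ or of $H^1(\widetilde W,\Q_\ell)$, since these have weights $2$ and $1$. Hence no open subgroup fixes a non-zero divisible subgroup of $\Q/\Z(-1)$ or of $H^1(\widetilde W,\Q/\Z)$ pointwise. The first fact gives $M_W\subset H^1(\widetilde W,\Q/\Z)$, and the second gives $M_W=0$.
\end{proof}

\begin{cla}\label{cla:unbounded}
Suppose that $K=k(C)$ for a curve $C$, that $f\colon J\to C$ is the elliptic surface with generic fiber $E$, and that $J$ does not satisfy the Tate conjecture. After a finite extension of $k$, there are $V$-valued cocycles $z_n$ such that the orders of $[z_n]$ are unbounded.
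\end{cla}

\begin{proof}
After a finite extension of $k$, there are a prime $\ell$ and an invariant class $t\in H^2(J_{\bar k},\Q_\ell(1))$ outside $\NS(J_{\bar k})\otimes\Q_\ell$. By \S\ref{subsec:tate}, $J$ is not isotrivial. So $E(L)$ is finitely generated, and $(V_\ell E)^{G_L}=0$.

Subtracting a multiple of the zero section, we may assume that $t$ has degree $0$ on the fibers. Let $U\subset C$ be a non-empty affine open set over which $f$ is smooth. By the Leray spectral sequence, the restriction of $t$ to $f^{-1}(U_{\bar k})$ is an invariant element of the subspace
$$H^1(U_{\bar k},R^1f_*\Q_\ell(1))=H^1(U_{\bar k},V_\ell E)$$
of $H^2(f^{-1}(U_{\bar k}),\Q_\ell(1))$. As $(V_\ell E)^{G_L}=0$, the inflation--restriction sequence shows that it comes from a cocycle $z\colon\pet(U)\to V_\ell E$. After scaling $t$, we may assume that $z$ has values in $T_\ell E$. Regard $z$ as a cocycle of $G_K$, and put $z_n=z/\ell^n$.

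Suppose that $[z_n]=0$ for all $n$. By the Kummer sequence, the class of $z$ in $H^1(L,T_\ell E)$ then comes from $E(L)\otimes\Z_\ell$. The map $H^1(U_{\bar k},V_\ell E)\to H^1(L,V_\ell E)$ is injective, and the Kummer class of a section $P$ is, up to sign, the class of the divisor $P-O$. Hence $t$ agrees on $f^{-1}(U_{\bar k})$ with a linear combination of divisor classes. The kernel of restriction to this open set is spanned by fiber components. So $t\in\NS(J_{\bar k})\otimes\Q_\ell$, a contradiction.

Thus some $[z_n]$ is non-zero. These classes have $\ell$-power order and satisfy $\ell[z_{n+1}]=[z_n]$, so their orders are unbounded.
\end{proof}

We obtain a Torelli statement for genus one fibrations of any dimension.

\begin{prop}\label{prop:torelli}
Let $X$ and $X'$ be genus one curves over function fields $K$ and $K'$ over $k$. Assume that the Jacobian $E$ of $X$ satisfies $\End_K(E)=\Z$, and that $J$ satisfies the Tate conjecture. If $\pet(X)\cong\pet(X')$ over $G_k$, then there is a $k$-isomorphism $K\cong K'$ under which
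$$X'_L\cong\Pic^b(X_L)$$
for some $b$ prime to the order of the class of $X$. In particular, $X_L$ and $X'_L$ are derived equivalent over $L$.
\end{prop}

\begin{proof}
Write $X=X_\rho$ and $X'=X_{\rho'}$, where $\rho$ has values in $E[m]$ and $m$ is the order of the class of $X$. By Lemmas \ref{lem:pi} and \ref{lem:base}, we may identify $K$ with $K'$ so that $\Pi(\rho)\cong\Pi(\rho')$ over $G_K$. Lemma \ref{lem:faltings} identifies the Jacobians and gives $\rho'=u\rho+(z\bmod\Lambda)$. Choose an integer $b\equiv u\pmod m$. By Claim \ref{cla:vanish}, the cocycles $\rho'$ and $b\rho$ have the same class in $H^1(L,E)$. The last assertion follows from Theorem \ref{thm:AKW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T\in\FM(S)$. By Theorem \ref{thm:BM}, $T\cong J_S(b)$ with $b$ prime to $m=\lambda_S$. Choose a model of $S$ over a field $k$ over which a multisection of degree $m$ is defined. Its generic fiber is $X_\rho$ for a cocycle $\rho$ with values in $E[m]$, and $T$ has a model with generic fiber $X_{b\rho}$. Lift $b\bmod m$ to $u\in\hat\Z^*$. Then Lemma \ref{lem:pi} and \eqref{eq:scale} show that $T\in\Ar(S)$.

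(i) Let $T\in\Ar(S)$. Apply Proposition \ref{prop:torelli}, and extend scalars to $\C$. The generic fiber of $T$ is isomorphic to that of $J_S(b)$ for some $b$ prime to $\lambda_S$. Both surfaces are relatively minimal, so $T\cong J_S(b)\in\FM(S)$. The special cases follow from \S\ref{subsec:tate}.

(ii) Take the cocycles $z_n$ of Claim \ref{cla:unbounded}. Let $T_n$ be the complex elliptic surface obtained from the cocycle $\rho+(z_n\bmod\Lambda)$. By Claim \ref{cla:vanish}, the class $[z_n]$ is everywhere locally trivial. So $T_n$ and $S$ have the same Jacobian and the same multiplicities, and $\kappa(T_n)=\kappa(S)$ by the canonical bundle formula. Lemma \ref{lem:faltings} now gives $T_n\in\Ar(S)$. The number $\lambda_{T_n}$ can be computed over $\bar k$, where it is the order of $\xi+[z_n]$. These orders are unbounded, so $\Ar(S)$ is infinite. On the other hand, $\FM(S)$ is finite by Theorem \ref{thm:BM}.

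(iii) Since the Kodaira dimension is $1$, the curve $D$ in Lemma \ref{lem:quotient} has genus at least $2$. If $T\cong J_S(b)$, then for large $k$ that lemma and Lemma \ref{lem:pi} give
\begin{equation}\label{eq:proper}
\pet(S_k)\cong\Pi_\Gamma(\rho)\cong\Pi_\Gamma(b\rho)\cong\pet(T_k),
\end{equation}
where the middle map is \eqref{eq:scale}. No assumption on complex multiplication is used here.

Conversely, suppose that $\pet(S_k)\cong\pet(T_k)$ over $G_k$. For $k\subset k'$ we have $\pet(S_{k'})=\pet(S_k)\times_{G_k}G_{k'}$. So we may enlarge $k$, and assume that both models are as in case (B). By Lemma \ref{lem:base}, we may then identify the fields $K\subset\Omega$ of the two surfaces so that the isomorphism lies over $\Gamma$. Pulling it back by \eqref{eq:pullback} shows that $T\in\Ar(S)$. Since $J$ is isotrivial, (i) gives $T\in\FM(S)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:top} and \ref{thm:higher}}

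\subsection{Surfaces}\label{subsec:surfaces}

Let $S=(F\times D)/G$ be as in Lemma \ref{lem:quotient}. Assume that $D$ has genus at least $2$, and that $G$ acts on $F$ by translations. Write $F=\C/H$ for a lattice $H$, and let $\Sigma$ be the orbifold fundamental group of $D/G$. This is a cocompact Fuchsian group, and we regard $r$ as a homomorphism $\Sigma\to F[m]$. Let $c_1,\dots,c_s\in\Sigma$ be positively oriented loops around the branch points, and put $a_\nu=r(c_\nu)$. Since $G$ acts freely on the product, $a_\nu$ and $c_\nu$ have the same order.

Put $S_i=J_S(i)$ for $i\in(\Z/m\Z)^*$. Lifting the action of $G$ to the universal cover of $F\times D$, we find
$$\pi_1(S_i)=\bigl\{(v,\gamma)\in\tfrac1mH\times\Sigma\bigm| v\bmod H=i\,r(\gamma)\bigr\}.$$

\begin{cla}\label{cla:discrete}
We have $\pi_1(S_i)\cong\pi_1(S_j)$ if and only if there are $A\in\GL(H)$ and a permutation $\tau$ such that $iAa_\nu=ja_{\tau(\nu)}$ for all $\nu$.
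\end{cla}

\begin{proof}
Since $\Sigma$ has trivial center, the center of $\pi_1(S_i)$ is $H$. As in Lemma \ref{lem:faltings}, the isomorphisms are thus the maps
$$(v,\gamma)\mapsto(Av+z(\gamma),\beta(\gamma)),$$
where $A\in\GL(H)$, $\beta\in\Aut\Sigma$ and $z\in\Hom(\Sigma,H\otimes\Q)$ satisfy
\begin{equation}\label{eq:discrete}
j\,r\circ\beta-iA\circ r=z\bmod H.
\end{equation}

Every automorphism of $\Sigma$ is induced by a homeomorphism of the orbifold (\cite{Ma67}). So $\beta(c_\nu)$ is conjugate to $c_{\tau(\nu)}^{\delta}$ for a permutation $\tau$ and a sign $\delta$ independent of $\nu$. Since $z$ vanishes on torsion elements, \eqref{eq:discrete} gives the required equalities for $\delta A$.

Conversely, suppose that $A$ and $\tau$ are given. Then $\tau$ preserves the orders of the branch points, so it is induced by an orientation preserving homeomorphism of the orbifold. Let $\beta$ be the corresponding automorphism. The left hand side of \eqref{eq:discrete} kills every $c_\nu$, and so factors through the free abelian group $H_1(C,\Z)$. It therefore lifts to some $z$.
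\end{proof}

Now fix $m\ge4$, and let $D$ be the Fermat curve $x_1^m+x_2^m+x_3^m=0$. Let $g_\nu$ be its automorphism multiplying $x_\nu$ by $\exp(2\pi\sqrt{-1}/m)$. These elements generate a group $G\cong(\Z/m\Z)^2$, and $g_1g_2g_3=1$. Take any elliptic curve $F$ and a basis $a_1,a_2$ of $F[m]$, and put $a_3=-a_1-a_2$. Let $g_\nu$ act on $F$ as translation by $a_\nu$, and set $S=(F\times D)/G$.

The fibration $S\to D/G=\PP^1$ has three multiple fibers of multiplicity $m$, and its class is killed by $m$. Hence $\lambda_S=m$. The loop $c_\nu$ maps to $g_\nu$, so our two uses of the symbol $a_\nu$ agree.

\begin{prop}\label{prop:fermat}
For this surface, $\FM(S)$ consists of the $S_i$ with $i\in(\Z/m\Z)^*$, and the following are equivalent.
\begin{enumerate}
\item $S_i$ and $S_j$ are diffeomorphic.
\item $\pi_1(S_i)\cong\pi_1(S_j)$.
\item $i^2\equiv\pm j^2\pmod m$.
\end{enumerate}
\end{prop}

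\begin{proof}
The description of $\FM(S)$ is Theorem \ref{thm:BM}, and (i) clearly implies (ii). Assume (ii), and take $A$ and $\tau$ from Claim \ref{cla:discrete}. In $\bigwedge^2F[m]\cong\Z/m\Z$ we have
$$i^2(\det A)\,a_1\wedge a_2=j^2\,a_{\tau(1)}\wedge a_{\tau(2)}=\pm j^2\,a_1\wedge a_2,$$
which gives (iii).

Assume (iii). The scalar matrix $i^{-1}j$ has determinant $\pm1$ modulo $m$, so it lifts to some $A\in\GL(H)$. The diffeomorphism $A\times\mathrm{id}$ of $F\times D$ descends to a diffeomorphism $S_i\to S_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
For (ii), take $m=p$ in Proposition \ref{prop:fermat}. Since $-1$ is not a square modulo $p$, the groups $\pi_1(S_i)$ and $\pi_1(S_j)$ are isomorphic only if $i=\pm j$. In that case $S_i\cong S_j$, by multiplication by $\pm1$ on $F$.

For (i), let $S$ and $T$ be non-isomorphic partners. Any two K3 surfaces are diffeomorphic, as are any two abelian surfaces. So by Theorem \ref{thm:BM} we may assume that $T=J_S(b)$ with $(b,\lambda_S)=1$. Then $S$ and $T$ have the same base, the same Euler number and the same multiplicities.

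If $e(S)>0$, these data determine the deformation class (\cite[Chapter I]{FM94}), so $S$ and $T$ are diffeomorphic. If $e(S)=0$ and $\kappa(S)=-\infty$, then $S$ is a $\PP^1$-bundle over an elliptic curve. By \cite[Theorem 1.1]{Ue17}, both surfaces have the form $\PP(\mc O\oplus\mc L)$ with $\deg\mc L=0$, and again they are diffeomorphic.

Finally suppose that $e(S)=0$ and $\kappa(S)=1$. By Lemma \ref{lem:quotient}, both surfaces are aspherical, and their fundamental groups contain $\Z^2\times\pi_1(D)$ with finite index. Such groups are good in the sense of Serre. So the profinite homotopy types are the classifying spaces of $\pet(S)$ and $\pet(T)$ (\cite[\S6]{AM69}). These groups are isomorphic, as we see by taking the kernels of the maps to $G_k$ in \eqref{eq:proper}.
\end{proof}

\subsection{Higher dimensions}

The next claim uses the method of Toda \cite{To06}.

\begin{cla}\label{cla:iitaka}
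Under the assumption of Theorem \ref{thm:higher} {\rm(i)}, either $X$ and $Y$ are birational, or they have rational fibrations over a common base whose generic fibers are genus one curves, derived equivalent over the function field of the base.
\end{cla}

\begin{proof}
Let $\Phi\colon D(X)\to D(Y)$ be an equivalence. It commutes with Serre functors, and induces an isomorphism $s\mapsto s'$ between the canonical rings, and between the anticanonical rings, compatible with the natural transformations $\mc F\to\mc F\otimes\omega^d$ given by sections (see \cite[\S6.1]{Hu06}, \cite{To06}). An object is supported on $\{s=0\}$ if and only if a power of $s$ acts on it as zero. Its support is disjoint from $\{s=0\}$ if and only if $s$ acts as an isomorphism. Hence $\Phi$ preserves both conditions.

Choose $d\in\Z$ such that $|dK_X|$ and $|dK_Y|$ define the Iitaka fibrations, with images of dimension $n-1$. Let $R$ be the ring generated by $H^0(dK_X)\cong H^0(dK_Y)$, and put $B=\Proj R$ and $K=\C(B)$. The complements of the base loci map to $B$. Their generic fibers $X_K$ and $Y_K$ are smooth geometrically connected curves.

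Suppose that $Y_K$ is not complete, so that it is affine. For general $x\in X$, the support of $\Phi(\mc O_x)$ avoids the base locus and lies in a general fiber over $B$. Being complete, it is finite. Since $\Phi(\mc O_x)$ is simple and has no negative self-extensions, it is a shift of some $\mc O_y$, and then $X$ and $Y$ are birational (\cite[Lemma 4.5, Corollary 6.14]{Hu06}). The same holds if $X_K$ is not complete.

Suppose that both curves are complete. A non-zero power of the canonical bundle is trivial on each of them, so they have genus one. For a non-zero homogeneous $s\in R$ of positive degree, $D(X\setminus\{s=0\})$ is the quotient of $D(X)$ by the objects supported on $\{s=0\}$. Hence $\Phi$ induces equivalences between these quotients and the corresponding ones for $Y$. In the limit over $s$, we obtain $D(X_K)\cong D(Y_K)$. This equivalence is $K$-linear, because elements of $K$ are ratios of sections of the same degree.
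\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
(i) By Claim \ref{cla:iitaka} and Theorem \ref{thm:AKW}, we may assume that the generic fibers are $X_\rho$ and $X_{b\rho}$, where $\rho$ has values in $E[m]$ and $(b,m)=1$. Let $Q$ be a finite quotient of $\pet(Y)$, of order $N$. Since $Y$ is normal, the map $\Pi(b\rho)\to Q$ is surjective, and it kills $N\Lambda$.

Adding a multiple of $m$ to $b$, we may assume that $b\neq 0$ and $(b,N)=1$. Multiplication by $b$ is a morphism $X_\rho\to X_{b\rho}$, which acts on fundamental groups by $(v,g)\mapsto(bv,g)$. The composite $\Pi(\rho)\to\Pi(b\rho)/N\Lambda\to Q$ is surjective.

This morphism extends to a rational map $X\dashrightarrow Y$, defined outside a subset of codimension at least $2$. By purity of the branch locus, it induces a homomorphism $\pet(X)\to\pet(Y)$, whose composite with the map to $Q$ is surjective by the above. Thus every finite quotient of $\pet(Y)$ is a quotient of $\pet(X)$, and conversely by symmetry. Finitely generated profinite groups with the same finite quotients are isomorphic (\cite[\S3.2]{RZ10}).

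(ii) Take $m=7$ in Proposition \ref{prop:fermat}, and let $Z$ be a product of $n-2$ curves of genus $2$. The varieties $S_1\times Z$ and $S_2\times Z$ are derived equivalent, and have Kodaira dimension $n-1$. The quotient of $\pi_1(S_i\times Z)$ by its center is $\Sigma\times\pi_1(Z)$. Its torsion elements generate the triangle group $\Sigma$, whose preimage is $\pi_1(S_i)$. So an isomorphism of the fundamental groups of the products would give $\pi_1(S_1)\cong\pi_1(S_2)$, which is false.

(iii) Let $P$ be the root lattice of type $A_2$, with its Weyl group $\mathfrak S_3$. Let $F$ be an elliptic curve, and $D\to C$ a connected \'etale $\mathfrak S_3$-cover of a curve of genus $2$. The threefolds
$$X=((F\otimes P)\times D)/\mathfrak S_3,\qquad Y=((F\otimes P^\vee)\times D)/\mathfrak S_3$$
have Kodaira dimension $1$. They are dual abelian schemes over $C$, and so are derived equivalent (\cite{Mu87}).

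The group of coinvariants of $P$ is zero, and that of $P^\vee$ is $P^\vee/P\cong\Z/3\Z$. Using the zero sections, we get
$$H_1(X,\Z)\cong\Z^4,\qquad H_1(Y,\Z)\cong\Z^4\oplus(\Z/3\Z)^2.$$
Hence $\pet(X)\not\cong\pet(Y)$. For $n>3$, take products with curves of genus $2$.
\end{proof}

\section{Further questions}

\subsection{Complex multiplication}\label{subsec:CM}

The equality $\FM(S)=\Ar(S)$ can fail for a surface with complex multiplication, even if it is ruled. Let $F$ have endomorphism ring $\mc R=\Z[\sqrt{-2}]$, let $a\in F$ have order $5$, and put $a'=\sqrt{-2}\,a$. Let $S$ and $S'$ be the quotients of $F\times\PP^1$ by $\Z/5\Z$, where a generator acts on $\PP^1$ by a fixed rotation of order $5$, and on $F$ as translation by $a$ and $a'$ respectively.

Choose a unit $u$ of $\mc R\otimes\hat\Z$ congruent to $\sqrt{-2}$ modulo $5$. For large $k$ it commutes with the Galois action, so formula \eqref{eq:scale} shows that $S'\in\Ar(S)$.

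By \cite{Ue17}, all partners of $S$ are ruled over $F/\Span a$, while $S'$ is ruled over $F/\Span{a'}$. Suppose that these two curves were isomorphic. Composing $F\to F/\Span a$ with the dual of $F\to F/\Span{a'}$ would give an element of $\mc R$ of norm $25$, which must be $\pm5$. This would force $\Span a=\Span{a'}$, which is impossible since $-2$ is not a square modulo $5$. Hence $S'\notin\FM(S)$.

\subsection{Fibers of higher dimension}

The example in Theorem \ref{thm:higher} (iii) shows that the fundamental group is not a derived invariant of abelian fibrations of relative dimension $2$. An invariant for such fibrations must treat an abelian variety and its dual on an equal footing.

\begin{prob}
Find a Galois-theoretic invariant which detects derived equivalence for torsors under abelian varieties over function fields, and extend Proposition \ref{prop:torelli} to them.
\end{prob}

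Our method needs a fibration determined by the canonical class. It says nothing about the question in \cite{Sc11} of whether a simply connected Calabi--Yau threefold can have a partner with infinite fundamental group.

\end{document}
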